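\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{alg}[equation]{Algorithm}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\F}{\mathbb{F}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}\newcommand{\fN}{\mathfrak{N}}\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}\newcommand{\tT}{\widetilde{T}}\newcommand{\tp}{\mathsf{t}}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\GL}{GL}
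\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Sym}{Sym}

\title{Computing Hecke eigenvalues in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hecke eigenvalues at small primes of all classical or Hilbert newforms of a given level, of norm $N$, in $O(N^{25/16+\eps})$ bit operations. For squarefree level and parallel weight, we compute the exact characteristic polynomial of a Hecke operator in $O(N^{2+\eps})$ bit operations. The algorithms are randomized and their analysis is unconditional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

A computation of newforms has two stages: one writes down Hecke operators on an explicit module, and then one diagonalizes them. Birch \cite{Birch} found that ternary quadratic forms make the first stage very fast. Hein--Tornar\'ia--Voight \cite{HTV} extended his method to all Hilbert newforms of even weight and trivial character, apart from square levels over fields of odd degree. Their matrices are sparse, of size roughly the norm $N$ of the level. The second stage, which they leave to linear algebra, is the expensive one. In their example of level $1\,062\,347$, the matrices take four seconds, and finding just the rational eigenforms takes a minute.

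All approaches to the second stage that we know of cost at least $N^2$. A dense Hecke matrix already has about $N^2$ entries, and its eigenvalues take $N^{\omega+o(1)}$ bit operations \cite{BGKS}, where $\omega\le 9/4$ is the exponent of matrix multiplication \cite{OAI}. Sparse methods apply one operator about $N$ times. Wiedemann's algorithm \cite{Wie} works in this way modulo a small prime, and it underlies Cowan's tables \cite{Cowan}, which cost $O(N^{2+\eps})$ per level. The characteristic polynomial over $\Z$ costs more. Assembling it from residues takes $N^{3+o(1)}$ bit operations, and the exponent of Kaltofen--Villard \cite{KV} is at least $5/2$ whatever the value of $\omega$. (The recent bound with exponent $\omega$ of Villard \cite{Vil} counts ring operations rather than bits.)

Here we go below $N^2$ for the eigenvalues, and we obtain the integer characteristic polynomial for about the previous cost of one of its residues.

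\subsection*{Results}

Fix a totally real field $F$ and a weight $k=(k_v)_{v\mid\infty}$ with every $k_v\ge2$ even. For a nonzero ideal $\fN\subseteq\Z_F$ of norm $N$, let $S_k(\fN)$ be the space of Hilbert cusp forms of weight $k$, level $\widehat\Gamma_0(\fN)$ and trivial central character. For a newform $f$ of level dividing $\fN$ and a prime $\p\nmid\fN$, let $\lambda_f(\p)$ be the unitarily normalized Hecke eigenvalue. It lies in $[-2,2]$ by Blasius \cite{Bla}.

Let $\omega_2$ be the exponent for multiplying an $n\times n^2$ matrix by an $n^2\times n$ matrix. Le Gall--Urrutia \cite{LU} proved $\omega_2<3.252$, and Uzna\'nski \cite{Uzn}, building on \cite{OAI}, obtained $\omega_2\le25/8$.

\begin{thm}\label{thm:A}
For every $\eps>0$ there are $\delta>0$ and a randomized algorithm with the following property. Given any level $\fN$, it uses
\[ O(N^{\omega_2/2+\eps}) \]
bit operations, and with probability at least $2/3$ it returns a table with one row for each newform $f$ of level $\fN$. The row of $f$ lists $\lambda_f(\p)$, with error at most $2^{-N^\delta}$, for all $\p\nmid\fN$ with $\Nm\p\le N^\delta$.
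\end{thm}

The exponent $\omega_2/2$ is less than $1.626$ by \cite{LU} and at most $25/16$ by \cite{Uzn}. So the whole table costs less than writing down the eigenvectors. The theorem covers $F=\Q$, and it covers the square levels in odd degree that \cite{HTV} excludes.

Our second result is exact. An ideal is \emph{squarefull} if no prime divides it exactly once.

\begin{thm}\label{thm:B}
Suppose that $k$ is parallel. For every $\eps>0$ there are $\delta>0$ and a randomized algorithm that takes as input
\begin{itemize}
\item a level $\fN$ whose largest squarefull divisor has norm at most $N^\delta$, and
\item a $\Z$-linear combination $T$, with coefficients of $O(\log N)$ bits, of the classical Hecke operators at primes $\p\nmid\fN$ with $\Nm\p\le N^\delta$,
\end{itemize}
uses $O(N^{2+\eps})$ bit operations, and with probability at least $2/3$ returns the characteristic polynomials in $\Z[x]$ of $T$ on $S_k(\fN)$ and on its new subspace.

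Under the Riemann hypothesis for Hecke $L$-functions, the condition on $\fN$ can be dropped.
\end{thm}

The condition holds for all squarefree levels, and for a set of levels of density one. The output has degree $N^{1+o(1)}$ and coefficients of up to $N^{1+o(1)}$ bits, so the running time is essentially that of writing down a polynomial of this shape. Theorem~\ref{thm:B} does not need fast matrix multiplication.

\begin{cor}\label{cor:zeta}
Fix a prime $p$. For squarefree $N$ prime to $p$, the zeta function of $X_0(N)$ over $\F_p$ can be computed with probability at least $2/3$ in $O(N^{2+\eps})$ bit operations.
\end{cor}

\subsection*{Discussion}

The gain comes from using many Hecke operators at once, together with an arithmetic reason for their joint spectrum to be well spread. Several ingredients are borrowed.
\begin{enumerate}
\item Computing moments by baby steps, giant steps and a matrix product goes back to Brent--Kung \cite{BK}; see Bostan--Salvy--Schost \cite{BSS} for several variables. Blocks of starting vectors are due to Coppersmith \cite{Cop}.
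\item Recovering part of a spectrum from filtered moments is the filter diagonalization of Wall--Neuhauser \cite{WN}. Matching joint eigenvalues through a random linear combination is standard; see \cite{HKP}.
\item Counting forms with similar small eigenvalues by the large sieve, with the help of the symmetric square, is an idea of Duke--Kowalski \cite{DK}, after Linnik.
\item Lemma~\ref{lem:KU} is a transposed form of the multipoint evaluation of Kedlaya--Umans \cite{KU}; see \cite{GHHKS} for a numerical version.
\end{enumerate}
The new points are the spreading result (Proposition~\ref{prop:spread}), the resulting reduction to about $\sqrt N$ sparse products, and the simultaneous lifting of the whole spectrum to high precision in section~\ref{sec:exact}.

Our results concern growing level and small primes. They are complementary to those of Edixhoven--Couveignes \cite{EC}, where the prime grows. They are also asymptotic: the constants depend badly on $\eps$, and we have not implemented the algorithms. We do not factor the characteristic polynomial, so we claim no new bound for the decomposition into Galois orbits.

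\subsection*{Organization}

Section~\ref{sec:overview} sketches the method in Birch's setting. Section~\ref{sec:model} provides a sparse Hecke module at every level, and section~\ref{sec:spread} constructs operators that separate its eigenforms. Section~\ref{sec:moments} treats moments and filters. We prove Theorem~\ref{thm:A} in section~\ref{sec:alg} and Theorem~\ref{thm:B} in section~\ref{sec:exact}.

\section{Overview in the classical case}\label{sec:overview}

In this section we take $F=\Q$, $k=2$ and $N$ prime, and we argue informally. Nothing later depends on it.

Birch's module is a Euclidean space of dimension $\asymp N$, on which $T_p$ is self-adjoint with at most $p+1$ nonzero entries per row. Let $(e_f)$ be an orthonormal eigenbasis. For vectors $u,v$ and a polynomial $\varphi$ in the Hecke operators,
\[ \langle u,\varphi v\rangle=\sum_f\langle u,e_f\rangle\langle e_f,v\rangle\,\varphi(f). \]
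These numbers are the moments of a measure carried by the spectrum. To locate an atom, one chooses $\varphi$ concentrated near it. The eigenvalues of a single operator are on average $1/N$ apart, so $\varphi$ needs degree about $N$, and that many moments cost $N^2$.

Suppose instead that $S_1,\dots,S_r$ are sparse Hecke operators whose joint eigenvalues are well spread in an $r$-dimensional cube. Degree about $N^{1/r}$ in each variable is then enough. There are still $N$ moments. However, if $\alpha'$ and $\alpha''$ are exponents supported on the two halves of the variables, then
\[ \langle u,S^{\alpha'+\alpha''}v\rangle=\langle S^{\alpha'}u,S^{\alpha''}v\rangle. \]
Only about $\sqrt N$ vectors occur on the right, and each comes from an earlier one by a single sparse product. Their entries have about $N^{1/r}$ bits. One rectangular matrix product therefore gives all the moments exactly.

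We take the $S_i$ to be random combinations of the $T_p$ with $p$ up to a small power of $N$. The large sieve shows that the vectors $(\lambda_f(p))_p$ are nearly orthogonal, with few exceptions, and this makes their random projections well spread. Using a small block of vectors in place of $u$ and $v$ resolves the remaining collisions.

Finally, the moments are exact, so they determine the eigenvalues to any precision. Newton's method refines all of them together to $N$ bits, which gives the characteristic polynomial.

\section{Sparse Hecke modules}\label{sec:model}

In this section we isolate what we need from the first stage of the computation. We use a quaternion algebra that does not depend on the level, which allows us to treat every $\fN$.

Normalize $T_\p$ so that its eigenvalue on $f$ is $(\Nm\p)^{1/2}\lambda_f(\p)$. In parallel weight $k$, the classical operator is $(\Nm\p)^{k/2-1}T_\p$. Let $E\subset\R$ be the Galois closure of $F$. Put $e=1$ if $[F:\Q]$ is even and $e=2$ if it is odd. Vectors over $E$ are stored exactly, in a fixed basis of $E$ and over a common denominator.

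\begin{prop}\label{prop:model}
For each $\fN$ there are
\begin{itemize}
\item a Euclidean space $H$ with self-adjoint operators $T_\p$ for $\p\nmid\fN$, such that $H\otimes\C\simeq S_k(\fN)^{\oplus e}$ as Hecke modules, and an isometry $*$ of $H$ commuting with them;
\item a subspace $\cZ\subseteq\R^n$ with $n\le N^{1+o(1)}$, and a linear map $h\colon\cZ\to H$; and
\item matrices $P$, $J$ and $\tT_\p$ of size $n\times n$ over $E$;
\end{itemize}
for which the following hold.
\begin{enumerate}
\item[(a)] We have $\tT_\p\cZ\subseteq\cZ$ and $h\tT_\p=T_\p h$. For $z,z'\in\cZ$ we have $z^\tp Jz'=\langle *hz,hz'\rangle$.
\item[(b)] The image of $P$ lies in $\cZ$. The map $hP$ is onto $H$, and its $\dim H$ singular values lie between $N^{-O(1)}$ and $N^{O(1)}$.
\item[(c)] The matrices $P$ and $J$ can be applied to a vector with $b$-bit entries in $N^{1+o(1)}\widetilde O(b)$ bit operations, adding $O(\log N)$ bits. The matrix $\tT_\p$ can be applied in $N^{1+o(1)}(\Nm\p)^{O(1)}\widetilde O(b)$ bit operations, adding $(\Nm\p)^{O(1)}$ bits.
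\end{enumerate}
\end{prop}

\begin{proof}
We use the induced modules of Demb\'el\'e \cite{Dem} and Greenberg--Voight \cite{GV}; see \cite{DV} for both, in arbitrary class number. The main point not found there is (b).

Let $B$ be a quaternion algebra over $F$ with no finite ramification, split at $e-1$ real places. Let $G$ be the algebraic group $B^\times/F^\times$, let $G(F)^+$ be the subgroup of totally positive reduced norm, and let $K\subset G(\widehat F)$ come from a maximal order. Choose representatives $\beta_i$ of the finite set $G(F)^+\backslash G(\widehat F)/K$, and put $\Gamma_i=G(F)^+\cap\beta_iK\beta_i^{-1}$.

Let $W=\bigotimes_v(\Sym^{k_v-2}\otimes\det^{1-k_v/2})$. As the $k_v$ are even, $W$ is a tensor product of spaces of harmonic polynomials on the quaternions of trace zero. Hence it is defined over $E$ and has a nondegenerate invariant symmetric form $(\ ,\ )$. All of this is independent of $\fN$. The level enters through
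\[ \cW=W\otimes\R[\PP^1(\Z_F/\fN)], \]
of dimension $N^{1+o(1)}$, where $\Gamma_i$ acts on $\PP^1$ through $\beta_i^{-1}\Gamma_i\beta_i\subset K\to\PGL_2(\Z_F/\fN)$. For each $i$, the operator $T_\p$ is described by $\Nm\p+1$ elements $\alpha_a\in G(F)^+$. Each acts on $\cW$ by $W(\alpha_a)$ tensored with a permutation. They can be chosen of height $(\Nm\p)^{O(1)}$, and found by enumerating lattice points in time $(\Nm\p)^{O(1)}$.

\emph{Even degree.} The groups $\Gamma_i$ are finite, and $\bigoplus_i\cW$ carries an invariant inner product $J$ that is uniformly equivalent to the coordinate one. Let $\cZ=H$ be the orthogonal complement of the Eisenstein forms in $\bigoplus_i\cW^{\Gamma_i}$. The Eisenstein forms occur only in parallel weight $2$, where they are spanned by the quadratic narrow class characters of the reduced norm. Take $h$ and $*$ to be the identity and $P$ to be the orthogonal projection. The Jacquet--Langlands correspondence identifies $H\otimes\C$ with $S_k(\fN)$, and (a)--(c) are immediate.

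\emph{Odd degree.} The groups $\Gamma_i$ are Fuchsian, and cocompact unless $F=\Q$. Let $H$ be the space of holomorphic cusp forms on the corresponding curves of level $\fN$, regarded as a real vector space. By Jacquet--Langlands, $H\otimes\C\simeq S_k(\fN)^{\oplus2}$. By Eichler--Shimura, we may regard $H$ as a space of closed equivariant $\cW$-valued $1$-forms. For a suitable multiple of the Petersson product we have $\int\eta\wedge\eta'=\langle*\eta,\eta'\rangle$, where $*$ is multiplication by $\pm i$.

We describe the rest for one group $\Gamma=\Gamma_i$, and take the direct sum over $i$. Fix a Dirichlet polygon for $\Gamma$ with centre $z_0$, the standard one if $F=\Q$. Let $\Sigma$ be the set of side pairings. For $g\in\Sigma$, let $\sigma_g$ be the side shared with the translate by $g$, and let $[g]$ be the path from $z_0$ to $gz_0$. Identify $\R^n=\cW^\Sigma$ with the chains $z=\sum_g[g]\otimes m_g$. Let $\cZ$ be the kernel of
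\[ \partial z=\sum_g(g^{-1}-1)m_g, \]
and define $hz$ by $\int hz\wedge\eta=\int_z\eta$ for all $\eta\in H$.

By Poincar\'e duality, $\langle*hz,hz'\rangle$ is up to sign the intersection number of $z$ and $z'$. In terms of the flows $o_g=m_g-gm_{g^{-1}}$ out of $z_0$, taken in counterclockwise order, this number is $\frac12\sum_{g<g'}\bigl((o_g,o'_{g'})-(o_{g'},o'_g)\bigr)$. This gives a matrix $J$ with $O(1)$ entries per row.

Write $\alpha_ag=g_a\alpha_{a'}$ with $g_a$ in one of the groups $\Gamma_j$. Let $\tT_\p$ send $[g]\otimes m$ to $\sum_a[g_a]\otimes\alpha_am$, expanded in generators by the rule $[\gamma\gamma']\otimes m=[\gamma]\otimes m+[\gamma']\otimes\gamma^{-1}m$. This is the usual Hecke action on cycles. In the cocompact case we choose $\alpha_a$ so that $\alpha_az_0$ lies in the fundamental polygon, and then the $g_a$ lie in a fixed finite set. For $F=\Q$ we use the Euclidean algorithm. This proves (a), and (c) for $J$ and $\tT_\p$.

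To construct $P$, consider the Schreier graph of $(\Gamma,\Sigma)$ on $\PP^1(\Z_F/\fN)$. It is connected by strong approximation. These graphs are expanders, because the Laplacian on congruence covers satisfies $\lambda_1\ge3/16$ (Selberg, Gelbart--Jacquet and Jacquet--Langlands; see \cite[Chapter 4]{Lub}). So a breadth-first tree rooted at $\infty$ has depth $O(\log N)$. One pass from the leaves to the root writes any element of $\cW$ as an explicit boundary plus a term $w\otimes\infty$.

If $W$ is trivial and the element is a boundary, then $w=0$. Otherwise, the edges outside the tree give generators $\gamma$ of the stabilizer of $\infty$, as words of length $O(\log N)$. By Borel density the stabilizer acts irreducibly on $W$, so we can choose a basis of $W$ made of vectors $(\gamma^{-1}-1)w'$. Each of these, tensored with $\infty$, is an explicit boundary. In both cases we get a linear map $Q$ with $\partial Q\partial=\partial$. Its entries have $O(\log N)$ bits, and it can be applied in quasi-linear time. Then $P=1-Q\partial$ is a projection onto $\cZ$ of norm $N^{O(1)}$.

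It remains to compare norms. The paths $[g]$ lie in a fixed compact set, so the mean value inequality gives $|\int_z\eta|\ll\|z\|\|\eta\|$. Hence $\|h\|\ll1$. Conversely, given $\eta\in H$, put $m_g=\frac12\int_{\sigma_g}\eta$. By Stokes' theorem on the polygon, the resulting chain $z$ is a cycle and $hz=\pm\eta$. In the cocompact case $\|z\|\ll\|\eta\|$, again by the mean value inequality. For $F=\Q$ the cusps have width at most $N$, and Cauchy--Schwarz applied to the Fourier expansions gives $\|z\|\le N^{O(1)}\|\eta\|$. Thus $hP$ has a right inverse of norm $N^{O(1)}$, which proves (b).
\end{proof}

\section{Separating eigenforms}\label{sec:spread}

We now fix the parameters for the rest of the paper. Let $r$ be an odd integer, large in terms of $\eps$, and put $\delta=1/r^2$. Let $\kappa$ be the least power of $2$ with $\kappa\ge N^\delta$, and put
\[ \rho=\kappa^{-r-2},\qquad\Delta=\kappa^{-r-4},\qquad D=\kappa^{r+7},\qquad\tau=2^{-\kappa^2}. \]
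We write $N^{a+}$ for a quantity that is $O(N^a\kappa^{Cr})$, where $C$ depends only on $F$ and $k$. For example, $D$ is $N^{0+}$ and $D^{r+2}$ is $N^{1+}$. Since $\kappa^{Cr}\ll N^{C/r}$, a bound $N^{a+}$ implies $O(N^{a+\eps})$. All other implied constants, including the exponent in $N^{O(1)}$, may depend on $r$. We may suppose that $N$ is large.

A quantity is \emph{negligible} if its size is at most $2^{-\kappa^2+O(\kappa)}$. An event holds \emph{with high probability} if it fails with probability $O(N^{-c})$ for some $c>0$. Random variables are rounded to multiples of $\tau$, which introduces only negligible errors.

Let $H$ be the module of Proposition~\ref{prop:model} for $\fN$ or for any divisor of $\fN$; the parameters stay the same. Index an orthonormal eigenbasis of $H$ by a set $\cJ$, and regard Hecke operators as functions on $\cJ$. Each $j\in\cJ$ belongs to a newform of level dividing $\fN$, with eigenvalues $\lambda_j(\p)$. Each newform occurs $N^{o(1)}$ times, and $\#\cJ\le N^{1+o(1)}$.

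Let $\cP$ be the set of primes $\p\nmid\fN$ with $\kappa/2<\Nm\p\le\kappa$. Its size is $q\asymp\kappa/\log\kappa$. Put
\[ x_j=q^{-1/2}\bigl(\lambda_j(\p)\bigr)_{\p\in\cP}\in\R^{\cP},\qquad\text{so that }\|x_j\|\le2. \]

We use the large sieve of Thorner--Zaman \cite[Theorem 1.1 and the first remark after it]{TZ}. Let $\mathfrak F_m(Q)$ be the set of cuspidal representations of $\GL_m$ over $F$ with normalized unitary central character and analytic conductor at most $Q$. Then $\#\mathfrak F_m(Q)\le Q^{O(1)}$, and
\begin{equation}\label{eq:LS}
\sum_{\Pi\in\mathfrak F_m(Q)}\Bigl|\sum_{\Nm\fn\le X}\beta(\fn)\lambda_\Pi(\fn)\Bigr|^2\le(XQ)^{o(1)}\bigl(X+Q^{m^2+m}\,\#\mathfrak F_m(Q)\bigr)\sum_\fn|\beta(\fn)|^2,
\end{equation}
where the inner sum is over ideals prime to the conductor of $\Pi$.

\begin{lem}\label{lem:sieve}
Fix $m$ and $c>0$, and let $Q\le N^{O(1)}$. Let $c_\p\in[-2,2]$ for $\p\in\cP$. Uniformly in the $c_\p$, at most $N^{o(1)}$ representations $\Pi\in\mathfrak F_m(Q)$ are unramified on $\cP$, satisfy $|\lambda_\Pi(\p)|\le3$ there, and have
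\[ \Bigl|q^{-1}\sum_{\p\in\cP}c_\p\lambda_\Pi(\p)\Bigr|\ge c. \]
\end{lem}

\begin{proof}
Fix an integer $u$ with $X:=\kappa^u\ge Q^{m^2+m}\,\#\mathfrak F_m(Q)$. Raise the average to the power $u$. The terms with a repeated prime contribute $O(1/q)$. The other terms give $\sum\beta(\fn)\lambda_\Pi(\fn)$, where $\beta$ is supported on products of $u$ distinct primes of $\cP$ and $\sum|\beta(\fn)|^2\ll q^{-u}$. This sum has size at least $c^u/2$ for each $\Pi$ being counted. By \eqref{eq:LS}, there are at most $N^{o(1)}(\kappa/q)^u=N^{o(1)}$ of them.
\end{proof}

\begin{prop}\label{prop:orth}
Let $N_2$ be the norm of the largest squarefull divisor of $\fN$.
\begin{enumerate}
\item[(a)] Fix $c>0$. For each $j\in\cJ$, at most $N^{o(1)}$ indices $j'$ satisfy $|\langle x_j,x_{j'}\rangle|\ge c$.
\item[(b)] At most $N_2^{1/2}N^{o(1)}$ indices satisfy $\|x_j\|^2\le3/4$. Under the Riemann hypothesis for Hecke $L$-functions, at most $N^{o(1)}$ do.
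\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Lemma~\ref{lem:sieve} with $m=2$ and $c_\p=\lambda_j(\p)$.

For (b), first consider representations $\pi$ without complex multiplication (CM). The adjoint lift $\Ad\pi$ is cuspidal on $\GL_3$ \cite{GJ}, has conductor $N^{O(1)}$, and has eigenvalues $\lambda_\pi(\p)^2-1$. It determines $\pi$ up to twist \cite[Theorem 4.1.2]{Ram}. In our family the twist must be quadratic and unramified at the primes not dividing $\fN$, which leaves $N^{o(1)}$ choices. So Lemma~\ref{lem:sieve}, with $m=3$ and $c_\p=1$, shows that these $\pi$ contribute $N^{o(1)}$ indices.

Next we count all the CM forms. Such a form is induced from a Hecke character $\psi$ of a CM extension $L$ of $F$, whose restriction to the ideles of $F$ is the quadratic character $\chi_L$. Its level is $\mathfrak d_{L|F}\Nm_{L|F}\ff$, where $\ff$ is the conductor of $\psi$. The level is squarefull, since a component with trivial central character and conductor exponent $1$ is special, and so is not induced. There are $N^{o(1)}$ choices for $L$, $\ff$ and the infinity type. Given these, two characters $\psi$ differ by a character of a group of order
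\[ \ll h_L\frac{\#(\Z_L/\ff)^\times}{\#(\Z_F/\ff\cap\Z_F)^\times}\le N^{o(1)}(\Nm\mathfrak d_{L|F})^{1/2}(\Nm\ff)^{1/2}\le N_2^{1/2}N^{o(1)}. \]
Here we used $\Nm(\ff\cap\Z_F)^2\ge\Nm\ff$. This proves the first claim.

For a CM form, $\lambda(\p)^2-1$ is $\chi_L(\p)$ plus the eigenvalue of the representation induced from the nontrivial character $\psi^2$. Under the Riemann hypothesis both have average $o(1)$ over $\cP$, so $\|x_j\|^2=1+o(1)$.
\end{proof}

Choose independent standard Gaussian vectors $\xi_1,\dots,\xi_r\in\R^\cP$, and define
\begin{equation}\label{eq:S}
S_0=\frac1{8q}\sum_{\p\in\cP}\frac{T_\p^2}{\Nm\p},\qquad S_i=\sum_{\p\in\cP}\frac{\xi_{i,\p}}{\kappa\sqrt{q\Nm\p}}\,T_\p\quad(1\le i\le r).
\end{equation}
The coefficients of $S_1,\dots,S_r$ are rounded to multiples of $\tau$. Then $S_0(j)=\|x_j\|^2/8$, and $S_i(j)=\langle\xi_i,x_j\rangle/\kappa$ up to a negligible error. With high probability all these values lie in $[-1/2,1/2]$.

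\begin{prop}\label{prop:spread}
With high probability, every cube of side $7\rho$ in $\R^r$ contains the point $(S_1(j),\dots,S_r(j))$ for at most $N^{o(1)}$ indices $j$ with $\|x_j\|^2\ge1/4$.
\end{prop}

\begin{proof}
Let $t=2r+1$, and let $m_0=N^{o(1)}$ be the bound in Proposition~\ref{prop:orth}(a) for $c=1/(8t)$. From more than $tm_0$ indices with $\|x_j\|^2\ge1/4$ we can greedily choose $t$ whose pairwise inner products are less than $c$ in size. Their Gram matrix has least eigenvalue at least $1/8$.

Fix such a tuple $j_1,\dots,j_t$. For each $i$, the $t-1$ differences $\langle\xi_i,x_{j_a}-x_{j_1}\rangle$ have a bounded joint density. If the $t$ points lie in one cube, then for every $i$ these differences are at most $8\rho\kappa=8\kappa^{-r-1}$ in size. This has probability $O(\kappa^{-(r+1)r(t-1)})$. There are at most $\kappa^{r^2t+o(1)}$ tuples, and $r^2t-(r^2+r)(t-1)=-r^2$. So the probability of failure is at most $N^{-1+o(1)}$.
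\end{proof}

\section{Moments and filters}\label{sec:moments}

In this section we show how to read off a small part of the spectrum from small matrices, and how to compute all these matrices at once.

Let $s\le N$, and let $\Omega,\Omega'$ be independent $n\times s$ standard Gaussian matrices. In the eigenbasis of $H$, put $V=hP\Omega$ and $U=(*hP\Omega')^\tp$. Thus the columns of $U$ and the rows of $V$ are indexed by $\cJ$. For a polynomial $\varphi$ in the Hecke operators, viewed as a diagonal matrix, define the $s\times s$ matrix
\[ M(\varphi)=U\varphi V. \]
We never compute $U$ or $V$. Instead, Proposition~\ref{prop:model}(a) gives
\begin{equation}\label{eq:split}
M(\varphi_1\varphi_2)=\bigl(\varphi_1(\tT)P\Omega'\bigr)^\tp J\bigl(\varphi_2(\tT)P\Omega\bigr),
\end{equation}
whatever the order in which the matrices $\tT_\p$ are applied.

\begin{lem}\label{lem:moments}
Let $s=\kappa$. Let $Y,S_0,\dots,S_r$ be polynomials of degree at most $2$ in the $T_\p$ with $\Nm\p\le\kappa$, with rational coefficients of $O(\kappa^2)$ bits. Then the matrices $M(YS^\alpha)$ for all $\alpha\in\{0,\dots,D\}^{r+1}$ can be computed exactly in $N^{\omega_2/2+}$ bit operations.
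\end{lem}

\begin{proof}
Write $\alpha=\alpha'+\alpha''$, where $\alpha'$ and $\alpha''$ are supported on the first and last $(r+1)/2$ coordinates. There are $N^{1/2+}$ choices of each. Compute the blocks $S^{\alpha'}P\Omega'$ and $S^{\alpha''}YP\Omega$, each from an earlier block by one application of some $S_i$. By Proposition~\ref{prop:model}(c), their entries have $N^{0+}$ bits and the total cost is $N^{3/2+}$. By \eqref{eq:split}, it remains to multiply an $N^{1/2+}\times n$ matrix by an $n\times N^{1/2+}$ matrix. A bilinear algorithm over $\Q$ with exponent $\omega_2+1/r$ does this, and it lengthens the entries by only $O(\log N)$ bits. Finally, $\omega_2\ge3$.
\end{proof}

\begin{lem}\label{lem:step}
One can compute in time $N^{0+}$ a polynomial $\Theta\in\Q[x]$ of degree less than $D$, increasing from $0$ to $1$ on $[-4,4]$, with $\Theta(-\Delta)\le\tau$ and $\Theta(\Delta)\ge1-\tau$.
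\end{lem}

\begin{proof}
Let $C_m$ be the Chebyshev polynomial of degree $m$, and put $g(x)=C_m(1+(\Delta^2-x^2)/16)^2$. Then $0\le g\le1$ for $\Delta\le|x|\le4$. For $|x|\le\Delta/2$ we have $g\ge\frac14\exp(cm\Delta)$, with $c>0$ absolute. Take $m$ to be a large constant times $\kappa^2/\Delta=\kappa^{r+6}$, and put $\Theta(x)=\int_{-4}^xg\big/\int_{-4}^4g$.
\end{proof}

The \emph{filter} of an interval $I=[u,v]\subseteq[-3,3]$ is $a_I(x)=\Theta(x-u)-\Theta(x-v)$. On $[-1,1]$ it takes values in $[0,1]$, and it is within $2\tau$ of the indicator function of $I$ at points at least $\Delta$ from $u$ and $v$. The filter of a box $c=I_0\times\dots\times I_r$ is $a_c=\prod_ia_{I_i}(x_i)$. Filters are exactly additive under subdivision. We evaluate them at $(S_0,\dots,S_r)$.

Suppose that we are given at most $D$ intervals on each axis, with endpoints in $\Delta\Z$. Then the moments $M(YS^\alpha)$ yield $M(Ya_c)$ for all the resulting boxes $c$ at a cost of $N^{1+}$. Indeed, we apply the matrix of coefficients of the $a_I$ along each axis in turn, which takes $O(rD^{r+2}s^2)$ operations on numbers of $N^{0+}$ bits.

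We will use a bound of Sankar--Spielman--Teng \cite[Theorem 3.3]{SST}. If $A$ is a real $m\times m$ matrix and $\Xi$ is standard Gaussian, then
\begin{equation}\label{eq:SST}
\Pr\bigl(\|(A+\sigma\Xi)^{-1}\|\ge x\bigr)\le2.35\sqrt m/(x\sigma).
\end{equation}
For $\cK\subseteq\cJ$, let $U_\cK$ and $V_\cK$ consist of the corresponding columns of $U$ and rows of $V$.

\begin{lem}\label{lem:cond}
Let $\cK\subseteq\cJ$ have $m\le s$ elements and be independent of $\Omega,\Omega'$. With probability $1-O(N^{-10})$, the matrices $U$ and $V$ have norm $N^{O(1)}$. So do the inverses of the matrices formed by the first $m$ rows of $U_\cK$ and by the first $m$ columns of $V_\cK$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:model}(b), $V_\cK$ is distributed as an $m\times m$ matrix with singular values between $N^{-O(1)}$ and $N^{O(1)}$, times a standard Gaussian $m\times s$ matrix. The same holds for $U_\cK^\tp$. Apply \eqref{eq:SST} with $A=0$.
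\end{proof}

A filter has no sharp boundary, so the matrix $M(a_c)$ need not have a well-defined numerical rank. The next lemma avoids this difficulty. Put $\upsilon=2^{-4\kappa}$.

\begin{lem}\label{lem:local}
Let $\cK_0\subseteq\cK\subseteq\cJ$ with $\#\cK\le s$. Let $w$ be a real Hecke operator with values in $[0,1]$, such that $w$ is negligible off $\cK$ and $w-1$ is negligible on $\cK_0$. Suppose that these data are independent of $\Omega,\Omega'$. Let $\Xi$ be a standard Gaussian $s\times s$ matrix, and put $R=(M(w)+\upsilon\Xi)^{-1}$.

With probability $1-O(N^{-10})$, the following holds for every complex Hecke operator $\varphi$ of size $N^{O(1)}$ that is negligible off $\cK_0$. The eigenvalues of any matrix within $\upsilon$ of $M(\varphi)R$ can be matched, with error $\upsilon N^{O(1)}$, with the numbers $\varphi(j)$ for $j\in\cK_0$ and with $s-\#\cK_0$ zeros.
\end{lem}

\begin{proof}
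We may assume the conclusion of Lemma~\ref{lem:cond}, that $\|\Xi\|\le N^{O(1)}$, and by \eqref{eq:SST} that $\|\upsilon R\|\le N^{O(1)}$. Write $\approx$ for equality up to a negligible error, and abbreviate $U_0=U_{\cK_0}$ and $V_0=V_{\cK_0}$.

Let $U^\dagger$ consist of the rows indexed by $\cK_0$ of a left inverse of $U_\cK$. Let $V^\dagger$ consist of the corresponding columns of a right inverse of $V_\cK$. Both can be taken of norm $N^{O(1)}$. The hypotheses on $w$ give $U^\dagger M(w)\approx V_0$ and $M(w)V^\dagger\approx U_0$. Therefore
\[ V_0R\approx U^\dagger(1-\upsilon\Xi R),\qquad RU_0\approx(1-\upsilon R\Xi)V^\dagger, \]
and both of these have norm $N^{O(1)}$. It follows that
\[ V_0RU_0\approx U^\dagger U_0-\upsilon U^\dagger\Xi(RU_0)=1+O(\upsilon N^{O(1)}). \]
Put $V'=(V_0RU_0)^{-1}V_0R$, so that $V'U_0=1$. Then $M(\varphi)R\approx U_0\varphi V_0R$ is within $\upsilon N^{O(1)}$ of $U_0\varphi V'$.

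The matrix $U_0\varphi V'$ has exactly the stated eigenvalues. The columns of $U_0$, together with an orthonormal basis of $\ker V'$, form an eigenbasis for it with condition number $N^{O(1)}$. The Bauer--Fike theorem and the continuity of eigenvalues now give the matching, with a further loss of a factor $2s$.
\end{proof}

\section{The eigenvalue algorithm}\label{sec:alg}

Divide the box $[1/16,2]\times[-2,2]^r$ into cubes of side $\rho$, which we call the \emph{regular cells}. There are $N^{1+}$ of them. The remaining region, where the zeroth coordinate lies in $[-2,1/16]$, is the \emph{exceptional cell}. We treat it as an interval, so its filter involves only $S_0$. The sum of the filters $a_c$ over all cells equals $1$ on $\cJ$, up to a negligible error.

For a cell $c$, let $c[t]$ be obtained by extending each of its intervals by $t$ at both ends. Put $a_c'=a_{c[\rho]}$ and $w_c=a_{c[2\rho]}$. Let $\mu_2$ be the Dirichlet convolution of the M\"obius function of $F$ with itself.

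\begin{alg}\label{alg:main}
The input is $\fN$, and the output is the table of Theorem~\ref{thm:A}.
\begin{enumerate}
\item Choose $S_0,\dots,S_r$ as in \eqref{eq:S}. Choose a combination $Z$ of the $T_\p$ with $\p\nmid\fN$ and $\Nm\p\le\kappa$, with independent standard Gaussian coefficients. Below, $Y$ runs over $1$ and these $T_\p$.
\item For each $\fM\mid\fN$, do the following in the module of level $\fM$.
\begin{enumerate}
\item With $s=\kappa$, compute $M(a_cY)$, $M(a_c'Z)$ and $M(w_c)$ for all regular cells, using Lemma~\ref{lem:moments}.
\item With $s=\kappa\lceil\sqrt N\rceil$, compute the same matrices for the exceptional cell, directly from \eqref{eq:split}.
\item For each $c$ and $Y$, compute the eigenvalues $\zeta$ of a matrix within $\upsilon$ of
\[ M(a_cY+ia_c'Z)\,(M(w_c)+\upsilon\Xi)^{-1}. \]
Let $\nu_{\fM,Y}$ be the signed measure on $\R$ that has mass $\operatorname{Re}\zeta$ at $\operatorname{Im}\zeta$, summed over all $c$ and $\zeta$.
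\end{enumerate}
\item Put $\nu_Y=e^{-1}\sum_{\fM\mid\fN}\mu_2(\fN/\fM)\,\nu_{\fM,Y}$, with $e\in\{1,2\}$ as in section~\ref{sec:model}.
\item Divide $\R$ into intervals of length $\ell=2^{-2\kappa}$, with a uniformly random offset. For each interval $I$ meeting the support of $\nu_1$, let $\psi_I$ be the trapezoidal function that vanishes off $I$ and equals $1$ on $I$ except within $\ell N^{-2}$ of its ends. Round $\nu_1(\psi_I)$ to an integer $m_I$. If $m_I>0$, output $m_I$ copies of the row
\[ \bigl(\nu_{T_\p}(\psi_I)/(m_I\sqrt{\Nm\p})\bigr)_\p. \]
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:alg}
Algorithm~\ref{alg:main} takes $N^{\omega_2/2+}$ bit operations. With high probability it returns one row for each newform of level $\fN$, with error at most $2^{-\kappa}$.
\end{thm}

\begin{proof}
Fix $\fM$ and a cell $c$. Let $\cK_0$ and $\cK$ be the sets of indices whose joint eigenvalue lies in $c[3\rho/2]$ and in $c[3\rho]$. If $c$ is regular, then $S_0\ge1/32$ on $\cK$, so $\#\cK\le N^{o(1)}$ by Proposition~\ref{prop:spread}. If $c$ is exceptional, then $S_0\le3/32$ on $\cK$, so $\#\cK\le N^{1/2+o(1)}$ by Proposition~\ref{prop:orth}(b). In both cases $\#\cK\le s$. Hence Lemma~\ref{lem:local} applies to $w=w_c$ and $\varphi=a_cY+ia_c'Z$. With high probability its conclusion holds for all $\fM$ and $c$ at once.

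Let $\psi\colon\R\to[-1,1]$ be $1$-Lipschitz. Up to an error $\upsilon N^{O(1)}$, the cell $c$ contributes
\[ \sum_{j\in\cJ}a_c(j)Y(j)\,\psi\bigl(a_c'(j)Z(j)\bigr) \]
to $\nu_{\fM,Y}(\psi)$. For each $j$, either $a_c(j)$ or $a_c'(j)-1$ is negligible, so we may replace $a_c'(j)$ by $1$. Summing over $c$ gives $\sum_jY(j)\psi(Z(j))$. A newform of level $\fM'\mid\fM$ occurs in $S_k(\fM)$ once for each divisor of $\fM/\fM'$, and step 3 inverts this relation. Therefore
\begin{equation}\label{eq:measure}
\nu_Y(\psi)=\sum_{f\text{ new of level }\fN}Y(f)\,\psi(Z(f))+O(\upsilon N^{O(1)}).
\end{equation}

There are at most $N^{1+o(1)}$ newforms. By the choice of the offset, with high probability no $Z(f)$ is within $\ell N^{-2}$ of the end of an interval. By the choice of $Z$, with high probability
\[ \max_\p|\lambda_f(\p)-\lambda_g(\p)|\le N^3|Z(f)-Z(g)|+\text{negligible} \]
for all pairs $f,g$, since each pair fails with probability $O(N^{-3})$.

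Apply \eqref{eq:measure} to $\ell N^{-2}\psi_I$, and note that $\upsilon/\ell=2^{-2\kappa}$. We find that $m_I$ is the number of newforms with $Z(f)\in I$, and that the row for $I$ is the average of their eigenvalues up to $2^{-2\kappa}N^{O(1)}$. These eigenvalues are within $2N^3\ell$ of each other. This proves correctness.

We turn to the cost. There are $N^{0+}$ pairs $(\fM,Y)$. Step 2(a) takes $N^{\omega_2/2+}$ by Lemma~\ref{lem:moments}. Step 2(b) applies polynomials of degree $N^{0+}$ to $N^{1/2+}$ vectors and then performs rectangular products of the same shape, so the same bound holds.

In step 2(c), the matrices to be inverted have condition number $2^{O(\kappa)}$, so Newton's iteration inverts them in $s^3N^{0+}$ bit operations. For a regular cell we find the eigenvalues from the characteristic polynomial, in time $N^{0+}$. For the exceptional cell we use \cite{BGKS}: given an $s\times s$ matrix of norm at most $1$, with probability at least $1-14/s$ their algorithm diagonalizes a matrix within $\sigma$ of it, in $s^3\log^{O(1)}(s/\sigma)$ bit operations. This costs $N^{3/2+}$, and with high probability all $N^{0+}$ calls succeed. Steps 3 and 4 take $N^{1+}$, by sorting.
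\end{proof}

Taking $r$ large in terms of $\eps$ proves Theorem~\ref{thm:A}.

\section{Characteristic polynomials}\label{sec:exact}

We now assume the hypotheses of Theorem~\ref{thm:B}, and work in the module $H$ of a level $\fM\mid\fN$. Keep $S_1,\dots,S_r$. Replace $S_0$ by $T/N_0$, where $N_0\le N^{O(1)}$ is a power of $2$ chosen so that the eigenvalues lie in $[-1/2,1/2]$. Put $y_j=(S_0(j),\dots,S_r(j))$ and $s=\kappa$.

By hypothesis, either $N_2\le\kappa$ or the Riemann hypothesis holds. So Propositions~\ref{prop:orth}(b) and \ref{prop:spread} show that, with high probability,
\begin{equation}\label{eq:few}
\text{every cube of side $7\rho$ contains $y_j$ for at most $s/2$ indices $j$.}
\end{equation}
We will group the points $y_j$ into small clusters, describe each cluster by a few matrices, and solve for all these matrices together.

\subsection*{Clusters}

Algorithm~\ref{alg:main}, run with $\nu_{\fM,Y}$ in place of $\nu_Y$, gives the multiset of points $y_j$ with error $2^{-\kappa}N^{O(1)}$. For each approximate point, take a cube of the grid $\Delta\Z^{r+1}$ containing it and extend this cube by $3\Delta$. As long as the interiors of two boxes meet, replace the two by the smallest box containing both. This takes $N^{2+o(1)}$ operations.

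A box assembled from $m$ of the initial cubes has sides at most $7m\Delta$. If $m$ ever exceeded $s/2$, then on the first such occasion we would have $m\le s$ and $7m\Delta\le7\rho$, contrary to \eqref{eq:few}. We therefore end with boxes $c$ that have disjoint interiors and contain at most $s/2$ points each. Every $y_j$ lies in one of them, at distance at least $2\Delta$ from its boundary.

Now draw new matrices $\Omega,\Omega'$, and compute the moments $M(S^\alpha)$ exactly by Lemma~\ref{lem:moments}. With classical matrix multiplication, everything so far costs $N^{2+}$.

\subsection*{A system of equations}

Consider a box $c$ containing $m$ points. For an $s\times s$ matrix $A$, let $A_{\bullet1}$ denote its first $m$ columns, $A_{1\bullet}$ its first $m$ rows, and $A_{11}$ their common block. A \emph{parameter} for $c$ consists of the entries of $A_{\bullet1}$ and $A_{1\bullet}$, together with $m\times m$ matrices $C_0,\dots,C_r$, all complex. Put $X_i=C_iA_{11}^{-1}$. A family $\theta$ of parameters, one for each box, defines a linear map on polynomials by
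\begin{equation}\label{eq:Mtheta}
M_\theta(x^\alpha)=\sum_cA_{\bullet1}A_{11}^{-1}X_0^{\alpha_0}\cdots X_r^{\alpha_r}A_{1\bullet}.
\end{equation}
The order of the factors matters, as the $X_i$ need not commute. Define a new family $\Phi(\theta)$, whose parameter for $c$ is
\[ M_\theta(a_c)_{\bullet1},\quad M_\theta(a_c)_{1\bullet},\quad M_\theta(x_0a_c)_{11},\ \dots,\ M_\theta(x_ra_c)_{11}. \]

The \emph{true} family $\theta^*$ is defined as follows. Let $U_c$ and $V_c$ be the parts of $U$ and $V$ indexed by the points in $c$. Let $U^1$ be the first $m$ rows of $U_c$, and $V^1$ the first $m$ columns of $V_c$. By Lemma~\ref{lem:cond}, with high probability their inverses have norm $N^{O(1)}$ for all $c$. Let $\Lambda_i$ be the diagonal matrix of the $i$th coordinates of the points. Take
\[ A=U_cV_c,\qquad C_i=U^1\Lambda_iV^1,\qquad\text{so that }X_i=U^1\Lambda_i(U^1)^{-1}. \]
The term for $c$ in \eqref{eq:Mtheta} is then $U_c\Lambda^\alpha V_c$, so $M_{\theta^*}(x^\alpha)=M(S^\alpha)$. Hence we know $\Phi(\theta^*)$ exactly. Moreover, at $\theta^*$ the product $\prod_c\det(x-X_0)$ is the characteristic polynomial of $S_0$ on $H$.

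We measure families by the maximum norm. Let $\cD$ be the complex polydisc of radius $2^{-\kappa}$ about $\theta^*$.

\begin{lem}\label{lem:near}
The map $\Phi$ is holomorphic on $\cD$, and $\Phi(\theta)-\theta$ is negligible there. The first and second derivatives of $\Phi(\theta)-\theta$ are negligible on the polydisc of half the radius.
\end{lem}

\begin{proof}
On $\cD$ the blocks $A_{11}$ have inverses of norm $N^{O(1)}$, and for each box we have $X_i=U^1(\Lambda_i+O(2^{-\kappa}N^{O(1)}))(U^1)^{-1}$.

By Bernstein's lemma, a polynomial of degree at most $D$ that is bounded by $\sigma$ on $[y-\Delta,y+\Delta]$ is bounded by $3\sigma$ on the complex disc $|x-y|\le\Delta/(2D)$. Take the union of these discs as $y$ runs over the entries of $\Lambda_i$. Since $\Delta/D\ge N^{-O(1)}$, this union contains the spectrum of $X_i$, and the resolvent of $X_i$ has norm $N^{O(1)}$ on its boundary. Cauchy's formula now gives three facts about the filter $a_I$ of an interval.
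\begin{itemize}
\item Always $\|a_I(X_i)\|\le N^{O(1)}$.
\item If the entries of $\Lambda_i$ lie at least $2\Delta$ inside $I$, then $a_I(X_i)-1$ is negligible.
\item If they lie at least $2\Delta$ outside $I$, then $a_I(X_i)$ is negligible.
\end{itemize}

Consider $M_\theta(a_c)$ and $M_\theta(x_ia_c)$. Any box $c'\ne c$ is separated from $c$ in some coordinate, so its term in \eqref{eq:Mtheta} is negligible by the first and third facts. By the second fact, the terms from $c$ itself are, up to a negligible error,
\[ A_{\bullet1}A_{11}^{-1}A_{1\bullet}\quad\text{and}\quad A_{\bullet1}A_{11}^{-1}X_iA_{1\bullet}. \]
The former has the same first $m$ rows and columns as $A$. The latter has upper left block $C_i$. Thus $\Phi(\theta)-\theta$ is negligible. The claim about derivatives follows from Cauchy's estimates, which lose only a factor $2^{O(\kappa)}$.
\end{proof}

\subsection*{Fast evaluation}

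We need to evaluate $\Phi$ in time almost linear in both the dimension and the precision. The first step uses the two rounds of modular reduction of Kedlaya--Umans \cite{KU}.

\begin{lem}\label{lem:KU}
Let $b\le N^3$. Given $N^{1+}$ points $z_l\in\Z[i]^{r+1}$ and weights $w_l\in\Z[i]$, all with at most $b$ bits, the sums $\sum_lw_lz_l^\alpha$ for $\alpha\in\{0,\dots,D\}^{r+1}$ can be computed in $N^{1+}b$ bit operations.
\end{lem}

\begin{proof}
The sums have $O(Db)$ bits. They are therefore determined modulo the Gaussian primes above the first $O(Db)$ rational primes $p\equiv1\pmod4$, and each such $p$ has $O(\log N)$ bits. Reduction and Chinese remaindering take quasi-linear time.

Fix one of these Gaussian primes, and lift the data from its residue field $\F_p$ to integers in $[0,p)$. The new sums have $O(D\log N)$ bits, so they are determined modulo the primes $p'\le\kappa D$. For each $p'$, add up the weights lying over each point of $\F_{p'}^{r+1}$. Then apply the matrix $(z^a)_{0\le a\le D,\ z\in\F_{p'}}$ along each axis. As $(\kappa D)^{r+2}$ is $N^{1+}$, this costs $N^{1+}$. There are $N^{0+}b$ pairs $(p,p')$.
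\end{proof}

\begin{lem}\label{lem:eval}
Let $b\le N^2$. At a dyadic point $\theta\in\cD$ with $O(b+\kappa)$ bits, $\Phi(\theta)$ can be computed with error $2^{-b}$ in $N^{1+}b$ bit operations.
\end{lem}

\begin{proof}
It is enough to compute the moments $M_\theta(x^\alpha)$ to $b+N^{0+}$ bits. As in section~\ref{sec:moments}, we then pass to the filters of the cubes of the grid $\Delta\Z^{r+1}$, and to their products with each $x_i$. Finally we add these over the cubes in each box. The boxes are disjoint, so the total cost of these steps is $N^{1+}b$.

To apply Lemma~\ref{lem:KU}, we replace matrices by scalars. Let $b'=b+N^{0+}$ be large enough. Let $X$ be one of the $X_i$, of size $m\le s$; its eigenvalues lie in the unit disc. The roots of a polynomial of degree $m$ can be approximated to $b'$ bits in $m^{O(1)}\widetilde O(b')$ bit operations \cite{Pan}. So we can find distinct dyadic complex numbers $z_1,\dots,z_m$ with $O(b')$ bits that match the eigenvalues of $X$ with error $2^{-b'}$.

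Put $g(x)=\prod_l(x-z_l)$. By Cayley--Hamilton, $\|g(X)\|\le2^{-b'}N^{O(m)}$. Let $L_l$ be the Lagrange polynomials for the nodes $z_l$. For $a\le D$ we have
\[ x^a=\sum_lz_l^aL_l(x)+g(x)g_a(x), \]
where the coefficients of $g_a$ are at most $2^{O(D)}$. Hence
\[ \Bigl\|X^a-\sum_lz_l^aL_l(X)\Bigr\|\le2^{-b'}N^{O(D)}. \]

Substitute this for every factor in \eqref{eq:Mtheta}. Up to an error $2^{-b'}N^{O(D)}$, the moment $M_\theta(x^\alpha)$ becomes a sum $\sum_zW_zz^\alpha$ over at most $s^{r+1}\#\cJ=N^{1+}$ points $z\in\C^{r+1}$. The weights are
\[ W_z=A_{\bullet1}A_{11}^{-1}L_{l_0}(X_0)\cdots L_{l_r}(X_r)A_{1\bullet}. \]
They do not depend on $\alpha$, and each can be computed to the required accuracy in $N^{0+}b$ bit operations. Clear the powers of $2$ in the denominators, and apply Lemma~\ref{lem:KU} to each of the $s^2$ entries.
\end{proof}

\begin{prop}\label{prop:newton}
For $b\le N^{3/2}$, the family $\theta^*$ can be computed with error $2^{-b}$ in $N^{1+}b$ bit operations.
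\end{prop}

\begin{proof}
Let $\theta$ be within $2^{-2\kappa}$ of $\theta^*$, and let $\Phi'$ be the derivative at $\theta$. For $\|v\|\le2$, a difference quotient with step $2^{-b-2\kappa}$ gives $\Phi'v$ to $b$ bits, by Lemma~\ref{lem:near}. For this we may truncate $\theta$ and $v$ to $2b+O(\kappa)$ bits. By Lemma~\ref{lem:eval}, the cost is $N^{1+}b$.

Next we solve $\Phi'v=u$ to $b$ bits, where $\|u\|\le1$. If $b\le\kappa$ we may take $v=u$, since $\Phi'-1$ is negligible. Otherwise we solve to $b/2+O(1)$ bits, compute the residual to $b+O(1)$ bits, rescale it, and solve once more to $b/2+O(1)$ bits. The recursion has depth $O(\log b)$, and each level costs $N^{1+}b$ in total.

Finally, apply Newton's method to the equation $\Phi(\theta)=\Phi(\theta^*)$. Start from the known point $\Phi(\theta^*)$, which is at negligible distance from $\theta^*$. By Lemma~\ref{lem:near}, each step doubles the number of correct bits, up to $O(1)$. So $O(\log b)$ steps suffice.
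\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:newton} with $b$ a large constant times $\#\cJ\log N$. The cost is $N^{2+}$. Multiply the polynomials $\det(x-X_0)$ over all boxes in a binary tree, and rescale the variable by $N_0$. This takes $N^{2+o(1)}$ bit operations, and it gives the characteristic polynomial of $T$ on $H$ with error $2^{-b}N^{O(\#\cJ)}<1/2$ in each coefficient. The coefficients are integers, so we recover them by rounding.

The result is $\chi_\fM^e$, where $\chi_\fM$ is the characteristic polynomial on $S_k(\fM)$. We do this for all $\fM\mid\fN$. The polynomial on the new subspace is $\prod_{\fM\mid\fN}\chi_\fM^{\mu_2(\fN/\fM)}$. The required square roots, products and exact quotient involve monic integer polynomials of degree and bit length $N^{1+o(1)}$, so they take $N^{2+o(1)}$ bit operations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
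Let $\chi$ be the characteristic polynomial of $T_p$ on $S_2(N)$, and let $g$ be its degree. By the Eichler--Shimura relation, the numerator of the zeta function is $t^g\chi(t^{-1}+pt)$. This substitution takes $N^{2+o(1)}$ bit operations by divide and conquer.
\end{proof}

\end{document}
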